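\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\J}{\mathcal J}
\newcommand{\V}{\mathcal V}
\newcommand{\pp}{\mathfrak p}
\newcommand{\cc}{\mathfrak c}
\newcommand{\as}{\subseteq^*}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Short constructions of $\gamma$-sets that are not strongly meager}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bartoszy\'nski and Rec{\l}aw that
$\pp=\cc$ yields a $\gamma$-set which is not strongly meager. The same method
gives a hereditary example from the Continuum Hypothesis, in place
of~$\diamondsuit$.
\end{abstract}

\maketitle

\section{Introduction}

We work in the group $2^\omega$, with coordinatewise addition modulo $2$ and
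the usual product measure, and write $\Q$ for the set of eventually zero
sequences. The power set $P(\omega)$ carries the topology of $2^\omega$. As
usual, $n=\{0,\dots,n-1\}$, $\cc=2^{\aleph_0}$, and $A\as B$ means that
$A\setminus B$ is finite. A pseudointersection of a family of sets is an
infinite $A$ with $A\as B$ for every $B$ in the family. The cardinal $\pp$ is
the least size of a family of subsets of $\omega$ that has no
pseudointersection although all its finite intersections are infinite. It is
regular and uncountable \cite{Blass}. Apart from this fact we need only the
Baire category theorem and the Borel--Cantelli lemma.

\begin{definition}
Let $X$ be a subset of $2^\omega$ or of $\R$.
\begin{enumerate}
\item An $\omega$-cover of $X$ is a family $\J$ such that each finite subset
of $X$ lies in a member of $\J$.
\item $X$ is a $\gamma$-set if from each open $\omega$-cover of $X$ one can
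choose sets $D_0,D_1,\dots$ so that each point of $X$ lies in all but finitely
many $D_n$. It is a hereditary $\gamma$-set if all its subsets are
$\gamma$-sets.
\item $X$ is strongly meager if there is no null set $G$ for which $X+G$ is
the whole group.
\end{enumerate}
\end{definition}

For $X\subseteq2^\omega$ it suffices to test (2) on covers by clopen subsets
of $2^\omega$. Indeed, given an open $\omega$-cover $\J$, the clopen sets whose
trace on $X$ lies in a member of $\J$ again form an $\omega$-cover. Such
clopen covers are countable.

The $\gamma$-sets were introduced by Gerlits and Nagy \cite{GN}. Galvin and
Miller \cite{GM} obtained one of size $\cc$ from $\pp=\cc$. They also proved
that the sum of a $\gamma$-set and a meager set is meager, and left the
analogue for measure open. Bartoszy\'nski and Rec{\l}aw \cite{BR} refuted it:
under $\pp=\cc$ some $\gamma$-set is not strongly meager, and under
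$\diamondsuit$ the example can be made hereditary. An example in the Sacks
model was later given in \cite{CMP}.

The first construction in \cite{BR} enumerates the covers along with the
reals. At each step it extracts a subcover for the points already chosen,
using the theorem that sets of size less than $\pp$ are $\gamma$-sets. It then
thins this subcover and the support of the next point against each other, by
the interval argument of \cite[Lemma~1.2]{GM}. Another route goes through the
theorem of Orenshtein and Tsaban \cite[Theorem~3.6]{OT} that an unbounded
tower of length $\pp$, together with the finite sets, is a $\gamma$-set.
Szewczak and Weiss \cite{SW} take this route to a $\gamma$-set that is not
null-additive. The proof of the tower theorem, even in its simplified form
\cite[Theorem~6]{OST}, performs the extraction and the thinning $\omega$ times
and then diagonalizes.

The proof below dispenses with both operations. Given an $\omega$-cover, we
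ask only that a finite set and a compact set fit together into one of its
members. This leads to a $G_\delta$ condition on the terms of a tower, which
Baire category takes care of. No subcover is chosen until the last step, where
one pseudointersection handles all points at once.

Several ingredients are borrowed. The null set, and the idea of copying the
$\alpha$-th real on infinitely many blocks, come from \cite{BR}. That the
tower can be built without regard to covers, and its terms then thinned out at
will, is due to Orenshtein, Tsaban and Zdomskyy \cite[Section~3]{OT}; the
proof there also passes to the supremum of $\omega$ many ordinals.
Lemma~\ref{tower} is a form of a folklore construction going back to
Rothberger (compare \cite[Lemma~3.3]{OT}). The last step is the usual argument
for sets of size less than $\pp$, applied to sets instead of points.

\section{Main results}

We begin with the main theorem of \cite{BR}.

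\begin{theorem}\label{main}
If $\pp=\cc$, then $X+G=2^\omega$ for some $\gamma$-set $X\subseteq2^\omega$
and some null set $G$. Thus $X$ is not strongly meager.
\end{theorem}

\begin{proof}
Cut $\omega$ into consecutive intervals $I_n$ with $|I_n|=n+1$, and call
$x[n]=x\restriction I_n$ the $n$-th block of $x$. Put
\[
G=\{x: x[n]=0\text{ for infinitely many }n\},\qquad
K(A)=\{x: x[n]=0\text{ for all }n\notin A\}.
\]
The set $G$ is null, as $\sum_n2^{-n-1}<\infty$.

\begin{lemma}\label{tower}
If $\pp=\cc$, there is a $\as$-decreasing sequence
$\langle A_\alpha:\alpha<\cc\rangle$ of infinite subsets of $\omega$ that has
a term in every $G_\delta$ set $W\subseteq P(\omega)$ containing all finite
sets.
\end{lemma}

\begin{proof}
List these $G_\delta$ sets as $W_\alpha$, $\alpha<\cc$. At step $\alpha$ let
$B\subseteq\omega$ be a pseudointersection of the earlier terms. Then
$W_\alpha\cap P(B)$ is a dense $G_\delta$ in the Cantor set $P(B)$, so it is
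uncountable. Let $A_\alpha$ be an infinite member of it.
\end{proof}

Write $2^\omega=\{z_\alpha:\alpha<\cc\}$. Let $x_\alpha$ agree with $z_\alpha$
on the blocks indexed by $A_\alpha$ and vanish elsewhere, and set
\[
X_\alpha=\Q\cup\{x_\beta:\beta<\alpha\},\qquad X=X_\cc .
\]
Since $x_\alpha+z_\alpha\in G$, we have $X+G=2^\omega$.

Let $\J$ be a clopen $\omega$-cover of $X$. For finite $F\subseteq X$ consider
\[
W_F=\{A\subseteq\omega:\forall n\ \exists U\in\J\ \ F\cup K(A\cup n)\subseteq U\}.
\]
This set is $G_\delta$, because for clopen $U$ the inclusion
$K(A\cup n)\subseteq U$ depends on only finitely many coordinates of $A$. It
contains every finite $A$, because then $K(A\cup n)$ is a finite subset of
$\Q$. It is closed downwards under $\as$, because of the quantifier over $n$.
By Lemma~\ref{tower}, there is $g(F)<\cc$ such that $A_\alpha\in W_F$ for all
$\alpha\ge g(F)$.

As $\cc=\pp$ is regular and uncountable, some $\delta<\cc$ is closed under
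$g$, in the sense that $g(F)\le\delta$ for all finite $F\subseteq X_\delta$.
(Take the supremum of $\alpha_0<\alpha_1<\cdots$, where $\alpha_{k+1}$ bounds
$g$ on the finite subsets of $X_{\alpha_k}$.) So each of the sets
\[
S=F\cup K(A_\delta\cup n)\qquad(F\subseteq X_\delta\text{ finite},\ n\in\omega)
\]
lies in a member of $\J$. There are fewer than $\pp$ such sets, and the union
of two of them is another. They cover $X$, since $x_\beta\in K(A_\beta)$ and
$A_\beta\as A_\delta$ for $\beta\ge\delta$.

List $\J$ as $U_0,U_1,\dots$, each member appearing infinitely often. The sets
$\{k:S\subseteq U_k\}$ have infinite finite intersections, so they have a
pseudointersection $\{k_0<k_1<\cdots\}$. Each $S$, and hence each point of
$X$, lies in all but finitely many $U_{k_n}$. Thus $X$ is a $\gamma$-set.
\end{proof}

The last three paragraphs also prove the Orenshtein--Tsaban theorem: use
blocks of length one, $x_\alpha=A_\alpha$, and $\pp$ in place of $\cc$. An
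unbounded tower satisfies the conclusion of Lemma~\ref{tower}, because the
complement of $W$ is a $\sigma$-compact family of infinite sets and so is
bounded.

We turn to the hereditary version. In \cite{BR} it is derived from
$\diamondsuit$ by building an Aronszajn tree of perfect sets, after
Todorcevic \cite[Theorem~4.1]{GM}. The closest result under CH that we know of
is Brendle's uncountable set with the $\gamma$-property for countable Borel
covers \cite{Brendle}; see also \cite{Miller}. From these constructions we keep
the step of shrinking finitely many compact sets into one member of a cover.
The tree is replaced by a tower of rules, a variant of Blass's predictors
\cite{BlassPred}, and subsets no longer have to be guessed.

\begin{theorem}\label{hered}
Under CH, some hereditary $\gamma$-set $X\subseteq2^\omega$ satisfies
$X+G=2^\omega$, and so is not strongly meager.
\end{theorem}

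\begin{proof}
Keep the blocks and the null set $G$ from above. Write
$x[{<}n]=\langle x[i]:i<n\rangle$, and let $T_n$ be the finite set of all such
sequences, the nodes of level $n$. A \emph{rule} is a function $\pi$ that is
undefined on infinitely many levels, called \emph{free}, and on every other
level $n$ maps all of $T_n$ into $2^{I_n}$. For $s\in T_n$ put
\[
K_\pi(s)=\{x: x[{<}n]=s\text{ and }x[i]=\pi(x[{<}i])\text{ for all non-free }i\ge n\},
\]
and let $K_\pi^n=\bigcup_{s\in T_n}K_\pi(s)$. The sets $K_\pi^n$ increase with
$n$. We compare rules as sets of pairs. If $\pi\subseteq\rho$, then
$K_\rho(s)\subseteq K_\pi(s)$ for all $s$. If $\pi\as\rho$, this holds for all
$s$ of sufficiently high level.

Let $\V$ be a family of clopen sets. Say that $\pi$ \emph{settles}
$R\subseteq T_n$ if either some $V\in\V$ contains all the sets $K_\pi(s)$,
$s\in R$, or no $V\in\V$ meets all of them. Call $\pi$ \emph{$\V$-good} if for
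infinitely many $n$ it settles every subset of $T_n$. Both alternatives persist
when the sets $K_\pi(s)$ shrink. Hence if $\pi$ is $\V$-good and
$\pi\as\rho$, then $\rho$ is $\V$-good.

\begin{lemma}\label{rules}
Given $\V$ and rules $\pi_0\as\pi_1\as\cdots$, there is a $\V$-good rule
$\rho$ with $\pi_k\as\rho$ for all $k$.
\end{lemma}

\begin{proof}
Choose $n_0<n_1<\cdots$ so that $n_k$ is free for $\pi_k$, and $\pi_k$ extends
$\pi_0,\dots,\pi_{k-1}$ on all levels from $n_k$ on. Let $\pi$ coincide with
$\pi_k$ on the levels in $[n_k,n_{k+1})$, and be undefined below $n_0$. Then
$\pi$ is a rule, and $\pi_k\as\pi$ for all $k$.

Any rule $\sigma$ can be extended to settle a given $R\subseteq T_n$ by
filling in finitely many free levels, none of them below $n$. Indeed, if $R$ is
not yet settled, there are $V\in\V$ and points $y_s\in V\cap K_\sigma(s)$ for
$s\in R$. Take $m\ge n$ such that $V$ depends only on the first $m$ blocks. On
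each free level $i\in[n,m)$, send $y_s[{<}i]$ to $y_s[i]$ for $s\in R$, and the
remaining nodes anywhere. There is no conflict, as different $y_s$ differ below
level $n$. For the extended rule $\sigma'$, every point of $K_{\sigma'}(s)$
agrees with $y_s$ on the first $m$ blocks, and so lies in $V$.

Starting from $\pi$, pick a free level $l_0$ and settle the subsets of
$T_{l_0+1}$ one after another. Then pick a level $l_1>l_0$ that is still free,
settle the subsets of $T_{l_1+1}$, and so on. The union $\rho$ of these
extensions leaves every $l_k$ free, and is as required.
\end{proof}

By CH, list the reals as $z_\alpha$ and the families of clopen sets as
$\V_\alpha$, for $\alpha<\omega_1$. Starting from the empty rule, use
Lemma~\ref{rules} to get a $\as$-increasing sequence of rules $\pi_\alpha$
such that $\pi_\alpha$ is $\V_\alpha$-good. Define $x_\alpha$ block by block:
\[
x_\alpha[n]=
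\begin{cases}
z_\alpha[n]&\text{if $n$ is free for $\pi_\alpha$,}\\
\pi_\alpha(x_\alpha[{<}n])&\text{otherwise.}
\end{cases}
\]
Let $X=\{x_\alpha:\alpha<\omega_1\}$. As before, $X+G=2^\omega$. Note also that
$x_\beta\in\bigcup_nK^n_{\pi_\alpha}$ whenever $\beta\ge\alpha$.

Let $Y\subseteq X$, put $Y_\alpha=Y\cap\{x_\beta:\beta<\alpha\}$, and let $\J$
be a clopen $\omega$-cover of $Y$. For finite $F\subseteq Y$ let
$\J_F=\{U\in\J:F\subseteq U\}$. All sufficiently late $\pi_\alpha$ are
$\J_F$-good. Closing off as in Theorem~\ref{main}, we find $\delta<\omega_1$
such that $\pi=\pi_\delta$ is $\J_F$-good for every finite
$F\subseteq Y_\delta$.

Write $Y_\delta$ as an increasing union of finite sets $F_n$. Given $n$, take
$m\ge n$ such that $\pi$ settles every subset of $T_m$ with respect to
$\J_{F_n}$, and let
\[
R=\{s\in T_m:K_\pi(s)\cap Y\ne\emptyset\}.
\]
Since $\J$ is an $\omega$-cover of $Y$, some member of $\J_{F_n}$ meets all the
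sets $K_\pi(s)$, $s\in R$. As $R$ is settled, some $D_n\in\J_{F_n}$ contains
them all. Therefore
\[
F_n\cup(Y\cap K_\pi^n)\subseteq D_n .
\]
The sets on the left increase to $Y$, so each point of $Y$ lies in all but
finitely many $D_n$.
\end{proof}

As in \cite{BR}, both theorems pass to the real line. The map
$f(x)=\sum_ix(i)2^{-i-1}$ sends $2^\omega$ continuously onto $[0,1]$, and
continuous images of (hereditary) $\gamma$-sets are (hereditary)
$\gamma$-sets. Let $a_n=\min I_n$, and let $H_n$ be the set of reals within
$2^{-a_{n+1}}$ of an integer multiple of $2^{-a_n}$. Then $H_n$ has measure at
most $2^{-n}$ in each unit interval, so $H=\bigcap_m\bigcup_{n>m}H_n$ is null,
and $H+\Z=H$. If $x[n]=z[n]$, then $f(z)-f(x)\in H_n$. For either of our sets
$X$ it follows that $[0,1]\subseteq f[X]+H$, and hence $f[X]+H=\R$.

\end{document}
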